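\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}

\begin{document}

\title{Bit symmetric convex bodies and polar representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20; 22E46; 53C40; 17C37; 81P16}

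\begin{abstract}
A convex body is bit symmetric if its affine automorphisms act transitively on the ordered pairs of extreme points lying on opposite supporting hyperplanes. We prove that such a body is either a polytope or the state space of a simple Euclidean Jordan algebra. No spectral or homogeneity assumption is made. The main step shows that an irreducible connected orbit of dimension at least two belongs to a polar representation as soon as its convex hull is a nontrivial invariant Minkowski summand of another orbitope. The body is then recovered from its section with a maximal abelian subalgebra. As an application we characterize the complex density matrices by bit symmetry and a dimension count.
\end{abstract}

\maketitle

Two extreme points of a convex body $E$ are called \emph{antipodal} if they lie on opposite supporting hyperplanes. When $E$ is regarded as the set of states of a physical system, these are the pairs of pure states that one measurement tells apart with certainty, so they are the ways of storing a bit. M\"uller and Ududec \cite{MU} call $E$ \emph{bit symmetric} if the group $\Aut(E)$ of affine automorphisms acts transitively on the ordered antipodal pairs. They proved that the cone over such a body is self-dual, and observed that the only examples in the plane are the disc and the regular polygons with an odd number of vertices. In higher dimension the known examples are the simplices and the state spaces of simple Euclidean Jordan algebras. The problem is whether there are others.

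To our knowledge, the Jordan structure of a single system has so far been derived from this kind of symmetry only under further hypotheses. Barnum, M\"uller and Ududec \cite{BMU} make three assumptions: every state is a mixture of jointly distinguishable pure states (\emph{spectrality}), $\Aut(E)$ is transitive on the ordered $k$-tuples of such states for every $k$ (\emph{strong symmetry}), and there is no third order interference. Barnum and Hilgert \cite{BH} removed the last assumption and proposed the study of postulates weaker than the remaining two. Niestegge \cite{Ni} replaces spectrality by a condition that provides transition probabilities. Under that condition he obtains the Jordan structure from strong symmetry, while from bit symmetry he obtains the symmetry of the transition probabilities. In \cite{BUW} transitivity on pure states suffices, but the cone is assumed to be homogeneous.

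We show that, outside the class of polytopes, bit symmetry alone is enough.

\begin{teo}\label{main1}
Let $E$ be a convex body which is not a polytope. Then $E$ is bit symmetric if and only if it is affinely isomorphic to the state space of a simple Euclidean Jordan algebra, that is, to a ball or to the set of positive semidefinite Hermitian matrices of trace one, of order $n\geq 3$ over $\R$, $\C$ or $\HH$, or of order $3$ over $\Oct$.
\end{teo}

The proof rests on an idea of Biliotti, Ghigi and Heinzner \cite{BGH}. For an invariant convex body in a polar representation $\liep$, they show that the face exposed by $\beta$ lies in the centralizer $\liep^\beta$, and that all faces can be read off from the section with a maximal abelian subalgebra $\lia\subset\liep$. The first fact holds in every orthogonal representation, if $\liep^\beta$ is interpreted as the normal space to the orbit of $\beta$. We use it in the opposite direction, to pass from the faces back to the representation. Together with the rank rigidity theorem of Olmos \cite{Ol} this gives the next result. Here a hat denotes the convex hull, and polar orbitopes are defined in Section~\ref{uno}.

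\begin{teo}\label{main2}
Let $K\subset\Ort(V)$ be a compact group and let $\OO$ be a connected $K$-orbit of dimension at least two. Assume that $E=\widehat{\OO}$ has interior points and is not an orthogonal product. Suppose that $E+E'$ is the convex hull of a $K$-orbit for some nonempty $K$-invariant compact convex set $E'$ which is not of the form $tE$, $t\geq0$. Then $E$ is a polar orbitope.
\end{teo}

Gichev \cite{Gi} proved that a representation of a compact connected group is polar if and only if \emph{all} Minkowski sums of convex hulls of orbits are again convex hulls of orbits. Theorem~\ref{main2} uses a single sum. If $E$ is bit symmetric, the sum $E+(-E)$ is of this type. Once $E$ is known to be a polar orbitope, Theorem~\ref{main1} becomes a question about the polytope $E\cap\lia$, which is answered by looking at the Coxeter diagram. The same argument gives the following.

\begin{teo}\label{main3}
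A polytope which admits an affine reflection in a hyperplane as a symmetry is bit symmetric if and only if it is affinely isomorphic to a simplex or to a regular polygon with an odd number of vertices.
\end{teo}

We do not decide whether there are bit symmetric polytopes without such a reflection. This is the only case left open, and it does not arise for systems with a nontrivial continuous reversible evolution. Section~\ref{tre} contains the consequences for such systems, among them a characterization of the complex density matrices (Theorem~\ref{complex}).

\section{Faces, normal spaces and antipodal pairs}\label{uno}

We first fix the notation; see \cite{Sch} for the facts on convex sets. Let $V$ be a Euclidean vector space of finite positive dimension. A \emph{convex body} is a compact convex subset of $V$ with interior points. For a nonempty compact convex set $A$ and $\beta\in V$ put
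\[
h_A(\beta)=\max_{z\in A}\sx z,\beta\xs,\qquad F_\beta(A)=\{z\in A:\ \sx z,\beta\xs=h_A(\beta)\}.
\]
The face $F_\beta(A)$ is the convex hull of the extreme points of $A$ that it contains. The function $h_A$ determines $A$, and $h_{A+A'}=h_A+h_{A'}$. Hence for $z\in A$ and $z'\in A'$
\begin{equation}\label{somma}
z+z'\in F_\beta(A+A')\iff z\in F_\beta(A)\ \text{ and }\ z'\in F_\beta(A').
\end{equation}
A subset of $V$ is an \emph{orthogonal product} if it has the form $A_1+A_2$ with $A_i\subset V_i$, where $V=V_1\oplus V_2$ is an orthogonal splitting and $V_1,V_2\neq\{0\}$. It is \emph{full} if it is not contained in an affine hyperplane.

Let $K\subset\Ort(V)$ be a compact group, with Lie algebra $\liek$ and identity component $K^0$. The convex hull $\widehat M$ of an orbit $M$ is called an \emph{orbitope}. Since $M$ lies on a sphere, $\ext\widehat M=M$. The normal space at $y$ to the orbit $K\cdot y$ is $N_y=(\liek\cdot y)^\perp$. The elements of $\liek$ are skew-symmetric, so
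\begin{equation}\label{simm}
\beta\in N_y\iff y\in N_\beta .
\end{equation}
A normal vector field $a:M\to V$ is \emph{parallel} if $da_y(T_yM)\subset T_yM$ for all $y\in M$.

Let $\lieg=\liel\oplus\liep$ be a Cartan decomposition of a noncompact simple real Lie algebra. We endow $\liep$ with a positive multiple of the Killing form, and we denote by $L\subset \Ort(\liep)$ the compact connected group with Lie algebra $\operatorname{ad}\liel|_{\liep}$. The representation of $\liel$ on $\liep$ is faithful and irreducible. By a \emph{polar orbitope} we mean the convex hull of a nonzero $L$-orbit, up to linear isometry. In this representation $N_\beta$ is the centralizer $\liep^\beta$. Part (a) of the next lemma is therefore the form that the inclusion in \cite[Proposition 1.1]{BGH} takes in an arbitrary representation, and part (b) is a converse to it.

\begin{lemma}\label{normale}
\textup{(a)} If $A$ is a $K$-invariant compact convex set, then $F_\beta(A)\subset N_\beta$.

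\textup{(b)} Let $M$ be a $K$-orbit, $y\in M$ and $\eta\in N_y$. Then $F_{y+t\eta}(\widehat M)=\{y\}$ for all sufficiently small $|t|$.
\end{lemma}

\begin{proof}
Let $z\in F_\beta(A)$ and $X\in\liek$. The function $t\mapsto\sx\exp(tX)z,\beta\xs$ has a maximum at $0$. Thus $\beta\in N_z$, and (a) follows from \eqref{simm}.

Since $M$ is a compact submanifold and $\eta$ is normal to it at $y$, there is a constant $C$ with $|\sx\eta,z-y\xs|\leq C|z-y|^2$ for all $z\in M$. Moreover $\sx y,y-z\xs=|z-y|^2/2$. So $\sx y+t\eta,y-z\xs>0$ whenever $z\in M\setminus\{y\}$ and $2C|t|<1$.
\end{proof}

\begin{prop}\label{parallelo}
Let $A,A'$ be $K$-invariant compact convex sets such that $A+A'=\widehat M$ for a $K$-orbit $M$. For every $y\in M$ there is exactly one $a(y)\in A$ with $y-a(y)\in A'$. The map $a$ is a $K$-equivariant parallel normal field on $M$, and $A=\widehat{a(M)}$.
\end{prop}

\begin{proof}
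Write $y=z+z'$ with $z\in A$ and $z'\in A'$. If $F_\beta(\widehat M)=\{y\}$, then \eqref{somma} gives $F_\beta(A)=\{z\}$. By Lemma~\ref{normale}(b) this applies to $\beta=y$. Hence $z=a(y)$ is unique, and $a$ is equivariant and therefore smooth. Also $a(y)\in F_y(A)\subset N_y$, so $a$ is a normal field.

Let $\eta\in N_y$. For small $|t|$ the same argument applies to $\beta=y+t\eta$ and gives $a(y)\in F_\beta(A)\subset N_\beta$. By \eqref{simm} we get $y+t\eta\in N_{a(y)}$. It follows that $N_y\subset N_{a(y)}$. Taking orthogonal complements,
\[
da_y(T_yM)=\liek\cdot a(y)\subset\liek\cdot y=T_yM .
\]
Thus $a$ is parallel.

Finally, given any $\beta$, choose $y\in M\cap F_\beta(\widehat M)$. Then $a(y)\in F_\beta(A)$ by \eqref{somma}. So $A$ and its subset $\widehat{a(M)}$ have the same support function.
\end{proof}

Orbits carrying such a field are described by the rank rigidity theorem, which we quote from \cite{Ol}; see also \cite{BCO}.

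\begin{teo}[Olmos]\label{olmos}
Let $M\subset V$ be an orbit of a compact connected subgroup of $\Ort(V)$. Assume that $\dim M\geq2$, that $M$ is full, and that $M$ is not an orthogonal product of submanifolds. If $M$ has a parallel normal field which is not a multiple of the position vector, then there are a noncompact simple Lie algebra $\lieg=\liel\oplus\liep$ and a linear isometry $V\cong\liep$ under which $M$ is an $L$-orbit.
\end{teo}

The next lemma is a consequence of the computation of the normal holonomy of $L$-orbits by Heintze and Olmos \cite{HO}. We include a direct proof.

\begin{lemma}\label{equivariante}
Let $M=L\cdot x\subset\liep$ with $x\neq0$. Every parallel normal field $a$ on $M$ is $L$-equivariant.
\end{lemma}

\begin{proof}
For $y\in M$ let $\liel^y$ be the centralizer of $y$ in $\liel$, and let $\liem_y\subset\liel$ be its orthogonal complement for the Killing form $B$. Take $X\in\liem_y$ and $\eta,\eta'\in\liep^y$. Then $[\eta,\eta']\in\liel^y$, so
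\[
B([X,\eta],\eta')=B(X,[\eta,\eta'])=0 .
\]
Thus $[X,\eta]\in T_yM$, and $t\mapsto\exp(tX)\eta$ is a parallel normal field along the curve $\exp(tX)y$. By the uniqueness of parallel transport, $a(\exp(tX)y)=\exp(tX)a(y)$.

Define $\Psi:L\to\liep$ by $\Psi(g)=g^{-1}a(gx)$. Since $\operatorname{Ad}(g)\liem_x=\liem_{gx}$, the function $\Psi$ is annihilated by the left invariant vector fields in $\liem_x$. Hence it is annihilated by the subalgebra $\mathfrak n$ which they generate. This subalgebra is normalized by $\liem_x$ and by $\liel^x$, so it is an ideal of $\liel$. Its orthogonal complement is an ideal contained in $\liel^x$, and so it acts trivially on $M$. As $M$ spans $\liep$, the complement is zero. Therefore $\mathfrak n=\liel$ and $\Psi$ is constant.
\end{proof}

We now turn to antipodal pairs. By definition, $(p,q)\in\ext E\times\ext E$ is an antipodal pair of the convex body $E$ if $p\in F_\beta(E)$ and $q\in F_{-\beta}(E)$ for some $\beta\neq0$. We then call $q$ an \emph{antipode} of $p$. The relation is symmetric. We consider the following condition on $E$:
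\begin{equation}\label{costante}
\sx p,q\xs\ \text{has the same value for all antipodal pairs }(p,q).
\end{equation}

For an arbitrary convex body, $\Aut(E)$ is a compact Lie group which fixes the centroid. When $E$ is bit symmetric we always put the origin at the centroid, choose an invariant scalar product, and set $K=\Aut(E)\subset\Ort(V)$. Then \eqref{costante} holds, as noted in \cite{MU}.

\begin{lemma}\label{base}
Let $E$ be bit symmetric and let $(p,q)$ be an antipodal pair.
\begin{enumerate}
\item[(a)] $\ext E=K\cdot p$, and $E+(-E)$ is the convex hull of $K\cdot(p-q)$.
\item[(b)] $E$ is not an orthogonal product.
\item[(c)] If $q$ is the only antipode of $p$, or if $E=-E$, then $E$ is a ball.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every extreme point lies in some $F_\beta(E)$ with $\beta\ne0$, so it has an antipode. Hence $K$ is transitive on $\ext E$. For every $\beta\neq0$ there is an antipodal pair $(p',q')$ with
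\[
h_E(\beta)+h_{-E}(\beta)=\sx p'-q',\beta\xs ,
\]
and $p'-q'\in K\cdot(p-q)$. So the two convex sets have the same support function.

(b) Suppose that $E=E_1+E_2$ is an orthogonal product, and let $(p_1,q_1)$ be an antipodal pair of $E_1\subset V_1$. Then $(p_1+r,q_1+r')$ is antipodal in $E$ for all $r,r'\in\ext E_2$. By \eqref{costante}, $\sx r,r'\xs$ does not depend on $r$ and $r'$. Thus $|r-r'|^2=0$ and $E_2$ is a point, although $E$ has interior points.

(c) If $E=-E$, then $(p,-p)$ is antipodal, as one sees by taking $\beta=p$. By transitivity all antipodal pairs have this form. So in both cases every extreme point has only one antipode. For $\beta\neq0$, all extreme points of $F_\beta(E)$ are antipodes of one extreme point of $F_{-\beta}(E)$. Hence $F_\beta(E)$ is a point. It follows that $\partial E=\ext E$, and this set lies on a sphere centred at the origin.
\end{proof}

\begin{lemma}\label{transitivo}
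Let $E$ be bit symmetric with $\dim E\geq2$, and let $g\in K$ have the eigenvalue $-1$.
\begin{enumerate}
\item[(a)] For every antipodal pair $(p,q)$ there is a conjugate $g'$ of $g$ in $K$ such that $q=g'p$.
\item[(b)] Every closed normal subgroup $H\subset K$ of finite index which contains $g$ is transitive on $\ext E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\beta\neq0$ with $g\beta=-\beta$, and an extreme point $p_0$ of $F_\beta(E)$. Then $gp_0\in F_{-\beta}(E)$, so $(p_0,gp_0)$ is antipodal. Now (a) follows from bit symmetry.

Let $\OO_1,\dots,\OO_s$ be the $H$-orbits in $\ext E$. By (a), antipodal points lie in the same $\OO_i$. Let $D_i$ be the set of unit vectors $\beta$ such that $F_\beta(E)$ meets $\OO_i$. These sets are closed and nonempty, and they cover the unit sphere. They are disjoint, because any two extreme points of $F_\beta(E)$ have a common antipode in $F_{-\beta}(E)$. The sphere is connected, so $s=1$.
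\end{proof}

Let $\lia\subset\liep$ be a maximal abelian subalgebra, $W$ its Weyl group and $\pi:\liep\to\lia$ the orthogonal projection. Every $L$-orbit meets $\lia$. If $p\in\lia$ and $E=\widehat{L\cdot p}$, then the convexity theorem of Kostant \cite{Ko} gives
\begin{equation}\label{sezione}
P:=E\cap\lia=\pi(E)=\widehat{W\cdot p};
\end{equation}
compare \cite[Lemma 1.1]{BGH}.

\begin{lemma}\label{discesa}
Let $p\neq 0$. If the polar orbitope $E$ satisfies \eqref{costante}, then so does the polytope $P\subset\lia$.
\end{lemma}

\begin{proof}
The vertices of $P$ are extreme points of $E$. For $\beta\in\lia$ we have $h_E(\beta)=h_P(\beta)$ by \eqref{sezione}, and so $F_\beta(P)=F_\beta(E)\cap\lia$. Thus every antipodal pair of $P$ is an antipodal pair of $E$.
\end{proof}

It remains to find the sections that can occur. We use \cite{Hu} for the standard facts on reflection groups.

\begin{prop}\label{coxeter}
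Let $W$ be a finite reflection group acting irreducibly on a Euclidean space $\lia$ of dimension $r\geq2$, and let $p\in\lia\setminus\{0\}$. Assume that $P=\widehat{W\cdot p}$ satisfies \eqref{costante}. Then one of the following holds.
\begin{enumerate}
\item[(a)] $W$ has type $A_r$ and $P$ is a regular simplex.
\item[(b)] $W$ has type $I_2(m)$ with $m\geq5$ odd, and $P$ is a regular $m$-gon.
\end{enumerate}
In both cases $W\cdot p$ contains a positive multiple of the fundamental weight of an end node of the diagram.
\end{prop}

\begin{proof}
We may assume that $p$ lies in the closed fundamental chamber. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, of unit length. Let $w_0$ be the longest element of $W$ and set $q=w_0p$. There is an involution $\sigma$ of the Coxeter diagram, possibly trivial, with $w_0\alpha_j=-\alpha_{\sigma(j)}$. Put $I=\{j:\sx p,\alpha_j\xs\neq0\}$. Then $I\neq\emptyset$ and $\{j:\sx q,\alpha_j\xs\neq0\}=\sigma(I)$.

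We claim that, after any node $i$ is removed from the diagram, no connected component $J$ of what remains meets both $I$ and $\sigma(I)$. Let $\beta$ be the $i$-th fundamental weight. Since $p$ and $\beta$ lie in the same closed chamber, $p\in F_\beta(P)$ and $q\in F_{-\beta}(P)$. The group $W_J$ generated by the simple reflections in $J$ fixes $\beta$. So $(wp,q)$ is antipodal for every $w\in W_J$. By \eqref{costante}, $q$ is orthogonal to
\[
U=\operatorname{span}\{wp-p:\ w\in W_J\}.
\]
This is a $W_J$-invariant subspace of $\lia_J=\operatorname{span}\{\alpha_j:j\in J\}$, and $W_J$ is irreducible on $\lia_J$. If $J$ meets $I$, then $U\neq\{0\}$, so $U=\lia_J$. Then $q$ is orthogonal to $\lia_J$, and $J$ does not meet $\sigma(I)$. The claim is proved.

The diagram is a tree. Take $j\in I$ and $k\in\sigma(I)$. A node outside the path from $j$ to $k$ would contradict the claim. So the diagram is a path, and $j,k$ are its two ends; they are distinct since $r\geq2$. This holds for all choices of $j$ and $k$. Hence $I$ consists of one end node and $\sigma(I)$ of the other. In particular $w_0\neq-1$. The only irreducible finite reflection groups whose diagram is a path and for which $w_0\neq-1$ are those of type $A_r$, and of type $I_2(m)$ with $m$ odd. In these cases the orbit of the fundamental weight of an end node is the vertex set of a regular simplex and of a regular $m$-gon, respectively.
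\end{proof}

\section{Proof of the main results}

We begin with the result on Minkowski sums, on which the classification depends.

\begin{proof}[Proof of Theorem \ref{main2}]
Write $E+E'=\widehat M$ with $M=K\cdot x$. Let $a:M\to E$ be the parallel normal field given by Proposition~\ref{parallelo}. Since $E=\widehat{a(M)}$ and $a(M)$ is an orbit, we have $a(M)=\ext E=\OO$. Let $M^0=K^0\cdot x$. The set $a(M^0)=K^0\cdot a(x)$ is a connected component of $\OO$, so $a(M^0)=\OO$. We check the hypotheses of Theorem~\ref{olmos} for $M^0$.

First, $\dim M^0\geq\dim\OO\geq2$.

Next, suppose that $\sx\beta,\cdot\xs$ is constant on $M^0$. Then $\beta$ is orthogonal to all the spaces $T_yM^0$, which contain $T_{a(y)}\OO$. Hence $\sx\beta,\cdot\xs$ is constant on the connected manifold $\OO$. As $E$ has interior points, $\beta=0$. So $M^0$ is full.

Suppose now that $M^0=M_1+M_2$ is an orthogonal product of submanifolds $M_i\subset V_i$. These are connected. The second fundamental form of a product vanishes on $TM_1\times TM_2$, so every shape operator preserves $TM_1$ and $TM_2$. Since $a$ is parallel, $-da_y$ is the shape operator in the direction $a(y)$. Thus $da(TM_i)\subset V_i$. It follows that
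\[
a(y_1+y_2)=a_1(y_1)+a_2(y_2)
\]
for suitable maps $a_i:M_i\to V_i$. Then $\OO=a_1(M_1)+a_2(M_2)$ and $E$ is an orthogonal product, contrary to the assumption.

Finally, suppose that $a(x)=\lambda x$. Since $\OO$ is full, $K$ fixes no nonzero vector, so the centroid of $E$ is the origin. From $a(x)\in F_x(E)$ we get $\lambda|x|^2=h_E(x)>0$. Now $E=\lambda\widehat M$, and therefore $h_{E'}=(\lambda^{-1}-1)h_E$. The factor is nonnegative, because $h_{E'}(\beta)+h_{E'}(-\beta)\geq0$. So $E'=tE$ with $t\geq0$, which is excluded. By equivariance, $a$ is nowhere a multiple of the position vector.

By Theorem~\ref{olmos} we may identify $V$ with $\liep$ in such a way that $M^0=L\cdot x$. By Lemma~\ref{equivariante}, the restriction of $a$ to $M^0$ is $L$-equivariant. Hence $\OO=a(M^0)=L\cdot a(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In the state space of a Euclidean Jordan algebra, the antipodal pairs are the pairs of orthogonal primitive idempotents. If the algebra is simple, its automorphism group is transitive on Jordan frames \cite[Theorem IV.2.5]{FK}. This gives the known implication; see also \cite{BH}.

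Conversely, let $E$ be bit symmetric and not a polytope. We may assume that $E$ is not a ball. The orbit $\OO=\ext E$ is infinite, so $K^0$ is nontrivial and contains a circle subgroup. The involution $g$ of this circle has the eigenvalue $-1$. Lemma~\ref{transitivo}(b), applied to $H=K^0$, shows that $\OO$ is connected.

Suppose that $\dim\OO=1$. Then $K^0$ acts faithfully by isometries on the closed curve $\OO$, so $K^0$ is a circle. Its only involution is $g$, which is therefore central in $K$. By Lemma~\ref{transitivo}(a), the only antipode of a point $p\in\OO$ is $gp$. Then $E$ is a ball by Lemma~\ref{base}(c). Hence $\dim\OO\geq2$.

By Lemma~\ref{base}, $E$ is not an orthogonal product and $E+(-E)$ is the convex hull of a $K$-orbit. If $-E=tE$ with $t\geq0$, then $t=1$, and $E$ is again a ball. So Theorem~\ref{main2} applies with $E'=-E$. We may therefore assume that $V=\liep$ and $E=\widehat{L\cdot p}$, where $p\in\lia\setminus\{0\}$.

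If $\dim\lia=1$, then $L$ is transitive on the spheres of $\liep$ and $E$ is a ball. So $r=\dim\lia\geq2$. The Weyl group $W$ is irreducible because $\lieg$ is simple. The body $E$ satisfies \eqref{costante}, so by Lemma~\ref{discesa} we can apply Proposition~\ref{coxeter} to $P=E\cap\lia$. Case (b) is impossible, since $W$ is the Weyl group of the restricted root system and is therefore crystallographic. Thus the restricted root system has type $A_r$, and $P$ is a simplex.

We conclude as in \cite{BH}. Put $n=r+1$. By the classification of real simple Lie algebras \cite[Chapter X]{He}, $\lieg$ is $\mathfrak{sl}(n,\mathbb F)$ with $\mathbb F=\R,\C,\HH$, or else $n=3$ and $\lieg=\mathfrak e_{6(-26)}$, in which case we set $\mathbb F=\Oct$. In each case $\liep$ is the space of traceless elements of the Jordan algebra of Hermitian $n\times n$ matrices over $\mathbb F$. The group $L$ is the identity component of the automorphism group of this algebra, and we can take for $\lia$ the diagonal matrices. By the last assertion of Proposition~\ref{coxeter}, we may assume that
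\[
p=\lambda\Bigl(\operatorname{diag}(1,0,\dots,0)-\frac1n\operatorname{Id}\Bigr),\qquad\lambda\neq0 .
\]
The two end nodes correspond to the two signs of $\lambda$. The $L$-orbit of $\operatorname{diag}(1,0,\dots,0)$ is the set of primitive idempotents, and its convex hull is the state space \cite[Chapters III and IV]{FK}. So $E$ is the image of the state space under the invertible affine map $\rho\mapsto\lambda(\rho-\operatorname{Id}/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Any two vertices of a simplex are antipodal, and every permutation of the vertices is induced by an automorphism. In a regular polygon with an odd number of vertices, the antipodes of a vertex are the endpoints of the opposite side, and the dihedral group is transitive on such ordered pairs. So these polytopes are bit symmetric.

Conversely, let $E$ be a bit symmetric polytope whose finite group $K$ contains a reflection. A segment is a simplex, so we may assume that $\dim E\geq2$. The subgroup $W$ generated by all reflections in $K$ is normal. By Lemma~\ref{transitivo}(b), $E=\widehat{W\cdot p}$ for a vertex $p$. If $W$ were reducible, it would be the direct product of reflection groups acting on two orthogonal subspaces, and $E$ would be an orthogonal product. This is excluded by Lemma~\ref{base}(b). The result now follows from Proposition~\ref{coxeter}.
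\end{proof}

\begin{remark}
The last two proofs explain why the odd polygons are exceptional. They pass the test imposed on the section $P$, just as the simplices do. But for $m\geq5$ odd, the group $I_2(m)$ is not the Weyl group of any $\liep$, so these polygons are not sections of polar orbitopes.
\end{remark}

\section{Systems with continuous reversible evolution}\label{tre}

We now regard $E$ as the state space of a system. As in \cite{MU}, every affine function $E\to[0,1]$ is admitted as the outcome of a measurement. The reversible transformations may form any subgroup of $\Aut(E)$. If this subgroup is transitive on antipodal pairs, then so is $\Aut(E)$, and our results apply. If it also contains a nontrivial one-parameter subgroup, then $E$ is not a polytope. So Theorem~\ref{main1} classifies the state spaces of all bit symmetric systems with a nontrivial continuous reversible evolution.

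The state spaces of simple Euclidean Jordan algebras are spectral and strongly symmetric, they have no third order interference, and their cones are homogeneous \cite{BMU,FK}. For bodies that are not polytopes, all these properties are therefore consequences of bit symmetry.

\begin{remark}
Theorem~\ref{main1} contains the theorem of Barnum and Hilgert. Indeed, a spectral polytope is covered by finitely many simplices with jointly distinguishable vertices. One of them has full dimension. The functions that distinguish its vertices are its barycentric coordinates, and they are nonnegative on the polytope. So the polytope is that simplex.
\end{remark}

In \cite{BMU} complex quantum theory is singled out among the Jordan systems by requiring a correspondence between generators of reversible evolutions and observables. Following that idea, we obtain a characterization which needs only bit symmetry and the dimensions of these two spaces.

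\begin{teo}\label{complex}
A convex body $E$ of positive dimension is affinely isomorphic to the set of complex density matrices of some order $n\geq2$ if and only if $E$ is bit symmetric and $\dim\Aut(E)=\dim E$.
\end{teo}

\begin{proof}
If $\dim\Aut(E)=\dim E>0$, then $E$ is not a polytope. By Theorem~\ref{main1} it is enough to compare the two dimensions for the state spaces of simple Euclidean Jordan algebras. For these, $\Aut(E)$ is the automorphism group of the algebra \cite[Chapter III]{FK}. With $m\geq2$ and $n\geq3$ we have
\[
\begin{array}{l|c|c}
E&\dim E&\dim\Aut(E)\\ \hline
\text{ball}&m&m(m-1)/2\\
\text{order $n$ over }\R&n(n+1)/2-1&n(n-1)/2\\
\text{order $n$ over }\C&n^2-1&n^2-1\\
\text{order $n$ over }\HH&2n^2-n-1&2n^2+n\\
\text{order $3$ over }\Oct&26&52
\end{array}
\]
Equality holds only in the complex case and for the ball of dimension $3$, which is the set of complex density matrices of order $2$.
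\end{proof}

\end{document}
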